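\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\f}{\mathbf f}
\newcommand{\s}{\mathbf s}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{flushleft}
{\large WAVEGUIDES COUPLED THROUGH\\ A BARRIER OF ARBITRARY STRENGTH:\\
AN EFFECTIVE-POTENTIAL ANALYSIS}\\ \rule{\textwidth}{1pt}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small We study two parallel planar waveguides separated by a $\delta$ barrier of variable strength, the Dirichlet wall included. The eigenvalues below the threshold are enclosed between those of one-dimensional Schr\"odinger operators with two multiples of a single effective potential. We find a necessary and sufficient condition under which weak coupling of either sign produces at most one bound state, and we derive the existence criterion and a two-term expansion from this condition alone. If the barrier is only lowered, the enclosure needs neither smallness nor decay. It yields the narrow-window asymptotics uniformly in the barrier strength, the window profile and the asymmetry of the guide. The quadratic law for a soft barrier and the quartic law for a Dirichlet wall are limiting cases of one formula. We also obtain a Lieb--Thirring bound which is sharp for narrow windows in a symmetric guide.}

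\tableofcontents

\section{Introduction}
\subsection{Motivation}

Two quantum wires lying side by side bind an electron if the wall between them is locally weakened. The wall is usually modeled either by a Dirichlet line with a window, or by a $\delta$ barrier whose strength $\alpha(x)$ deviates from a constant $\alpha_0$. The second model goes over into the first as $\alpha_0\to\infty$, yet the known results for the two look quite different.

The $\delta$ barrier was analyzed by Exner and Krej\v ci\v r\'ik \cite{EK}. They took $\alpha=\alpha_0+\lambda V$ with
\begin{equation}\label{old}
0\ne V\in L^{p}(\R)\cap L^1(\R,|x|\,dx)\quad\text{for some }p>1 .
\end{equation}
They showed that a small $\lambda>0$ produces a bound state exactly when $\int V\le0$, that this state is unique, and they expanded its energy to second order \cite[Thms.~4.3, 4.8]{EK}. This parallels the one-dimensional theory of \cite{Si,Kl}, where potentials with power-like tails were treated in \cite{BGS}. Abstract existence criteria for indefinite perturbations are given in \cite{We}, and the classical hypotheses for Schr\"odinger operators in the plane have recently been relaxed in \cite{BSW}.

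For a narrow window in a soft barrier, the gap between the eigenvalue and the threshold is proportional to the square of the width \cite[Thm.~5.6]{EK}; resonances in this setting are discussed in \cite{VTP}. For a Dirichlet wall the gap is proportional to the fourth power \cite{EV}. The coefficient was computed by Popov \cite{Po} and rederived from the Dirichlet-to-Neumann operator in \cite{HW}; it jumps when the two ducts become equally wide. The passage between the two laws was left open in \cite[Rem.~5.7(iii)]{EK}, and we know of no estimate uniform in $\alpha_0$. The Lieb--Thirring bound of \cite{ELW}, too, has the correct order for long windows but not for narrow ones.

\subsection{Description of the model and contents of the paper}

Let $\Omega=\R\times\mathcal O$ with $\mathcal O=(-d_2,d_1)$ and $d_1\ge d_2>0$. The Hamiltonian is formally
\[
H_\alpha=-\Delta_D^\Omega+\alpha(x)\delta(y),
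\]
and $\nu$ is the bottom of the spectrum for the constant strength $\alpha_0$. We write $E_1\le E_2\le\dots$ for the minimax values of $H_\alpha$, replaced by $\nu$ whenever they exceed $\nu$.

In Section~2 we construct an effective potential $U$ and compare all the $E_j$ with the eigenvalues of a one-dimensional operator. We solve the threshold equation in the complement of the lowest transverse modes and use the solution as a corrector. The ingredients are borrowed from homogenization and from the IMS localization formula. One-dimensional comparison operators have served asymptotic purposes in waveguides before, e.g.\ in \cite{BKRS}, and two-sided Lieb--Thirring bounds in terms of a torsion-type function were found for Schr\"odinger operators in \cite{BFS}.

In Section~3 we replace \eqref{old} by a necessary and sufficient condition (Theorems~\ref{exist} and~\ref{expan}). It admits distributions, inverse-square tails and non-integrable oscillating tails. Describing form bounds through a primitive of the potential is an idea from \cite{MV}, and imposing a spectral hypothesis on both $V$ and $-V$ is an idea from \cite{DKS}.

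In Section~4 we show that for all $0\le\alpha\le\alpha_0\le\infty$ the comparison holds with no further hypothesis, and that it becomes exact as the binding energy tends to zero (Theorem~\ref{whole}). In the final section we deduce the uniform narrow-window asymptotics (Theorem~\ref{window}). For an open window of width $2a$ and fixed $d_1,d_2$ it reads
\begin{equation}\label{cross}
\sqrt{\nu-E_1}=\frac{J_1^2}{2}\Big(\frac{2a}{\alpha_0}+a^2\,T(\alpha_0a)\Big)\big(1+O(a)\big)
\end{equation}
uniformly in $\alpha_0\in(0,\infty]$. Here $J_1$ is the jump of the derivative of the transverse ground state across the barrier, and $T$ is a universal function with $T(\infty)=\pi/4$.

\section{The effective potential}
\subsection{The Hamiltonian}

Functions and distributions are real. The trace $\gamma\psi=\psi(\cdot,0)$ maps $H^1_0(\Omega)$ boundedly onto $H^{1/2}(\R)$, and a hat denotes the unitary Fourier transform in $x$. We define $H_\alpha-\nu$ by the form
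\[
q[\psi]=\|\nabla\psi\|^2+\la\alpha,(\gamma\psi)^2\ra-\nu\|\psi\|^2
\]
on a domain $\D$, for barriers of two types.
\begin{itemize}
\item[(I)] $\alpha_0\in\R$ and $\alpha=\alpha_0+V$, where $V$ is a distribution such that
\begin{equation}\tag{b1}
|\la V,u^2\ra|\le C\|u\|^2_{H^{1/2}},\qquad u\in C_0^\infty(\R).
\end{equation}
We take $\D=H^1_0(\Omega)$ and suppose that $q$ is closed and semibounded. This is automatic if $V$ is bounded or if the constant in (b1) is small.
\item[(II)] $\alpha_0=\infty$ and $\alpha:\R\to[0,\infty]$ is measurable. Here $\D$ consists of the $\psi\in H^1_0(\Omega)$ with $\int\alpha(\gamma\psi)^2<\infty$, where $\infty\cdot0=0$.
\end{itemize}
In both cases the compactly supported elements of $\D$ form a core.

Let $\nu=\nu_1\le\nu_2\le\dots$ be the eigenvalues of $-d^2/dy^2+\alpha_0\delta$ on $\mathcal O$ with Dirichlet ends, and let $\chi_n$ be orthonormal eigenfunctions with $\chi_1\ge0$. If $d_1=d_2$, each $\chi_n$ is taken even or odd. With $J_n=\chi_n'(0+)-\chi_n'(0-)$ we have
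\begin{equation}\label{green}
(\chi_n',z')=\nu_n(\chi_n,z)-J_nz(0),\qquad z\in H^1_0(\mathcal O).
\end{equation}
If $\alpha_0$ is finite, $J_n=\alpha_0\chi_n(0)$; otherwise $\chi_n(0)=0$.

Fix a number $m$ of modes; later $m$ will be $1$ or $2$. There are a unit vector $\s\in\R^m$ with $s_1>0$ and numbers $c\ge0$ and $J$ such that
\[
\chi_n(0)=cs_n,\qquad J_n=Js_n\qquad(n\le m).
\]
We put $\rho=J-c\alpha$. Thus $\rho=-cV$ for type (I) and $\rho=J$ for type (II).

Let $\D^\perp$ consist of the $w\in\D$ which are orthogonal to $\chi_1,\dots,\chi_m$ in every cross section. Throughout this section we assume that, for some $\theta>0$,
\begin{equation}\label{coer}
q[w]\ge\theta\|w\|^2_{H^1},\qquad w\in\D^\perp .
\end{equation}
This will be verified in each application.

\subsection{Auxiliary results}

Every $\psi\in\D$ can be written as $\psi=\sum_{n\le m}f_n(x)\chi_n(y)+w$ with $f_n\in H^1(\R)$ and $w\in\D^\perp$. We set
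\[
F=\s\cdot\f,\qquad h_0[\f]=\sum_{n\le m}\big(\|f_n'\|^2+(\nu_n-\nu)\|f_n\|^2\big).
\]

\begin{lemma}
With this notation,
\begin{equation}\label{split}
q[\psi]=h_0[\f]-c\la\rho,F^2\ra-2\la\rho,F\gamma w\ra+q[w].
\end{equation}
If $g=g(x)$ belongs to $H^1(\R)$ or is bounded and Lipschitz, then $g\D^\perp\subset\D^\perp$ and
\begin{equation}\label{comm}
q(gw_1,w_2)-q(w_1,gw_2)=\int_\Omega g'\,(w_1\partial_xw_2-w_2\partial_xw_1).
\end{equation}
In particular, $q[gw]=q(w,g^2w)+\|g'w\|^2$.
\end{lemma}
\begin{proof}
By \eqref{green},
\[
\|\nabla\psi\|^2-\nu\|\psi\|^2=h_0[\f]-Jc\|F\|^2-2J(F,\gamma w)+\|\nabla w\|^2-\nu\|w\|^2 .
\]
Adding $\la\alpha,(cF+\gamma w)^2\ra$ gives \eqref{split}. On each cell $\Omega_k=(k,k+1)\times\mathcal O$ one has
\begin{equation}\label{cell}
\sup_{k<x<k+1}\|w(x,\cdot)\|^2\le2\|w\|^2_{H^1(\Omega_k)},
\end{equation}
which shows that $gw\in\D^\perp$. In the difference \eqref{comm} all terms cancel except those containing $x$-derivatives, and these give the right-hand side.
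\end{proof}

For $\varrho\in H^{-1/2}(\R)$, Riesz's lemma provides $\phi_\varrho\in\D^\perp$ with $q(\phi_\varrho,w)=\la\varrho,\gamma w\ra$ for all $w\in\D^\perp$. Put $\mu=\sqrt{\theta/2}$. A \emph{weight} is a positive bounded function $\zeta(x)$ with $|\zeta'|\le\mu\zeta$. Let $\eta_l=\eta(\cdot-l)$, $l\in\mathbb Z$, be a partition of unity with $0\le\eta\in C_0^\infty(\R)$. In both cases (I) and (II) the norms $\|\eta_l\rho\|_{H^{-1/2}}$ are bounded.

\begin{lemma}\label{corr}
For every weight $\zeta$,
\begin{equation}\label{wt}
\theta\|\zeta\phi_\varrho\|^2_{H^1}\le q[\zeta\phi_\varrho]\le2\la\zeta\varrho,\zeta\gamma\phi_\varrho\ra\le C\|\zeta\varrho\|^2_{H^{-1/2}} .
\end{equation}
The series $\phi=\sum_l\phi_{\eta_l\rho}$ converges locally in the form norm. Its sum satisfies $q(\phi,w)=\la\rho,\gamma w\ra$ for compactly supported $w\in\D^\perp$, and
\[
\varepsilon:=\sup_k\|\phi\|^2_{H^1(\Omega_k)}\le C\sup_l\|\eta_l\rho\|^2_{H^{-1/2}} .
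\]
The pair $\phi,\rho$ obeys \eqref{wt} with $\zeta=e^{-\mu|x-k|}$. If $\rho\in H^{-1/2}(\R)$, then $\phi=\phi_\rho$.
\end{lemma}
\begin{proof}
We have $q[\zeta\phi_\varrho]=\la\zeta\varrho,\zeta\gamma\phi_\varrho\ra+\|\zeta'\phi_\varrho\|^2$. By \eqref{coer} the last term is at most $\frac12q[\zeta\phi_\varrho]$, so \eqref{wt} follows from the trace inequality. For $\zeta=e^{-\mu|x-k|}$ we have
\[
\|\zeta\eta_l\rho\|_{H^{-1/2}}\le Ce^{-\mu|k-l|}\|\eta_l\rho\|_{H^{-1/2}} .
\]
Hence $\sum_l\zeta\phi_{\eta_l\rho}$ and $\sum_l\zeta\eta_l\rho$ converge absolutely, and the other claims follow by passing to the limit.
\end{proof}

\subsection{The comparison theorem}

The \emph{effective potential} is the distribution
\[
U=\rho\,(c+\gamma\phi).
\]
It belongs to $H^{-1}$ locally uniformly, so the form $h_0[\f]-\la U,F^2\ra$ defines the semibounded operator
\[
-\frac{d^2}{dx^2}+\operatorname{diag}(\nu_n-\nu)-U\,\s\s^{T}\quad\text{in }L^2(\R;\R^m).
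\]
We denote its minimax values, replaced by zero when positive, by $e_j(U)$. For $m=1$ the operator is $-d^2/dx^2-U$.

\begin{thm}\label{comp}
Assume \eqref{coer}. For every $j$,
\[
e_j\Big(\frac{U}{1-8\varepsilon/\theta}\Big)\le E_j-\nu\le e_j\Big(\frac{U}{1+2\varepsilon}\Big).
\]
The upper bound always holds, and the lower bound holds if $8\varepsilon<\theta$.
\end{thm}
\begin{proof}
Let $\psi$ have compact support and substitute $w=F\phi+\tilde w$ in \eqref{split}. By \eqref{comm} and the equation for $\phi$,
\[
q[F\phi]=\la\rho,F^2\gamma\phi\ra+\|F'\phi\|^2,\qquad
q(F\phi,\tilde w)=\la\rho,F\gamma\tilde w\ra+X,
\]
where $X=\int_\Omega F'(\phi\,\partial_x\tilde w-\tilde w\,\partial_x\phi)$. The terms $\la\rho,F\gamma\tilde w\ra$ cancel, and we obtain
\begin{equation}\label{key}
q[\psi]=h_0[\f]-\la U,F^2\ra+\|F'\phi\|^2+2X+q[\tilde w].
\end{equation}

For the upper bound take $\tilde w=0$. By \eqref{cell},
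\[
q[\psi]\le(1+2\varepsilon)h_0[\f]-\la U,F^2\ra,\qquad \|\f\|^2\le\|\psi\|^2\le(1+2\varepsilon)\|\f\|^2 .
\]
Thus $h_0[\f]-(1+2\varepsilon)^{-1}\la U,F^2\ra\le-\kappa^2\|\f\|^2$ implies $q[\psi]\le-\kappa^2\|\psi\|^2$, and the minimax principle applies.

For the lower bound apply \eqref{cell} in each cell, to $\phi$ in the first term of $X$ and to $\tilde w$ in the second. This gives $|X|\le2\sqrt{2\varepsilon}\,\|F'\|\,\|\tilde w\|_{H^1}$. By \eqref{coer} and \eqref{key},
\[
q[\psi]\ge(1-8\varepsilon/\theta)\,h_0[\f]-\la U,F^2\ra .
\]
Suppose that $q[\psi]\le-\kappa^2\|\psi\|^2$ on a $j$-dimensional space, with $\kappa>0$. Then $\psi\mapsto\f$ is injective on it. Since $\|\psi\|\ge\|\f\|$, on the image we have $h_0[\f]-(1-8\varepsilon/\theta)^{-1}\la U,F^2\ra\le-\kappa^2\|\f\|^2$.
\end{proof}

\section{Weak coupling}

In this section $\alpha_0\in\R$ is fixed, $\alpha=\alpha_0+\lambda V$ and $m=1$, so $c=\chi_1(0)>0$. The form with $\lambda=0$ is denoted by $q_0$. Besides (b1) we consider the condition
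\begin{equation}\tag{b2}
|\la V,u\ra|\le Cr^{-1/2}\min\big\{\|u'\|,\|u\|_{H^{1/2}}\big\},\qquad r\ge1,\quad u\in C_0^\infty(\{|x|>r\}).
\end{equation}

\subsection{Preliminaries}

Let $\B$ be the space of distributions $U=\bar U\delta_0+W_U'$ on $\R$, with $\bar U\in\R$ and $W_U\in L^2$, for which
\[
\|U\|_\B=|\bar U|+\sup_{r\ge0}\,(1+r)^{1/2}\|W_U\|_{L^2(|x|>r)}<\infty .
\]
If $U$ is also integrable, then $\bar U=\int U$.

Conditions (b1) and (b2) imply $V\in H^{-1/2}(\R)\cap\B$. Indeed, (b1) gives $V\in H^{-1/2}_{\rm loc}$, and the second bound in (b2) makes this global. The first bound says that on each half-line $V$ has a primitive whose norm in $L^2(|x|>r)$ is $O(r^{-1/2})$.

For $\xi>0$ put
\[
L(\xi)=\ln(2+1/\xi),\qquad S_U(\xi)=\xi\int W_U(x)\sgn(x)\,e^{-\xi|x|}\,dx,
\]
and let $S_U(0)=0$. Write $b=\|U\|_\B$. The integral of $|W_U|$ over a dyadic interval is at most $Cb$, so summation over such intervals gives
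\begin{equation}\label{logs}
\begin{gathered}
\int|W_U|e^{-\xi|x|}+|S_U'(\xi)|\le CbL(\xi),\\
\int W_U^2\,(1-e^{-\xi|x|})\le Cb^2\xi L(\xi).
\end{gathered}
\end{equation}

\begin{lemma}\label{oned}
If $b$ is small enough, then $e_2(U)=0$. Moreover, $e_1(U)<0$ if $\bar U+\|W_U\|^2>Cb^3$, and $e_1(U)=0$ if $\bar U+\|W_U\|^2<-Cb^3$. If $e_1(U)=-\kappa^2<0$, then $\kappa\le Cb$ and
\[
2\kappa=\bar U+\|W_U\|^2+S_U(2\kappa)+O\big(b^3L(b)^2\big).
\]
\end{lemma}
\begin{proof}
Write $W=W_U$. We use the Hardy inequality \cite{Mu}
\[
\int_0^\infty W^2g^2\le4\sup_{r>0}\Big(r\int_r^\infty W^2\Big)\int_0^\infty g'^2,\qquad g(0)=0 .
\]
It gives $|\la U,g^2\ra|=2|\int Wgg'|\le4b\|g'\|^2$ whenever $g(0)=0$. Hence the form is nonnegative on a subspace of codimension one, and $e_2=0$.

Let $\|f\|_\kappa^2=\|f'\|^2+\kappa^2\|f\|^2$, and let $\Phi(\kappa)$ be the minimum of $\|f\|^2_\kappa-\la U,f^2\ra$ subject to $f(0)=1$. The function $\Phi$ is nondecreasing. We have $e_1<0$ exactly when $\Phi(0+)<0$, and then $e_1=-\kappa^2$ with $\Phi(\kappa)=0$.

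For $f=e^{-\kappa|x|}+g$ with $g(0)=0$, the quantity to be minimized is
\[
2\kappa-\bar U-S_U(2\kappa)+\|g\|_\kappa^2-\la U,g^2\ra+2\int We^{-\kappa|x|}\big(g'-\kappa\sgn(x)g\big).
\]
The map $g\mapsto g'-\kappa g$ is an isometry of $(H^1_0(\R_+),\|\cdot\|_\kappa)$ onto the orthogonal complement of $e^{-\kappa x}$ in $L^2(\R_+)$, and similarly on $\R_-$. With $w_\pm=\int_{\R_\pm}We^{-2\kappa|x|}$ we therefore get
\begin{multline}\label{Phi}
\Phi(\kappa)=2\kappa-\bar U-S_U(2\kappa)\\
-\big(1+O(b)\big)\big(\|We^{-\kappa|x|}\|^2-2\kappa w_+^2-2\kappa w_-^2\big).
\end{multline}
By \eqref{logs}, $\Phi(0+)=-\bar U-\|W\|^2+O(b^3)$. Since $|S_U(\xi)|\le b\sqrt\xi$, a zero of $\Phi$ satisfies $\kappa\le Cb$. The formula now follows from \eqref{Phi} and \eqref{logs}.
\end{proof}

The higher transverse modes enter through the quantity
\[
N[V]=\sum_{n\ge2}\chi_n(0)^2\int\frac{|\hat V(p)|^2\,dp}{p^2+\nu_n-\nu}
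=\sup_{w\in\D^\perp}\big(2\la V,\gamma w\ra-q_0[w]\big).
\]

\begin{lemma}\label{struct}
Assume {\rm(b1)} and {\rm(b2)}. For small $|\lambda|$, \eqref{coer} holds with a fixed $\theta$, and $\varepsilon=O(\lambda^2)$. Furthermore, $U=-\lambda c^2V+Y$ with
\[
\|Y\|_\B=O(\lambda^2),\qquad \bar Y=\lambda^2c^2N[V]+O(|\lambda|^3).
\]
\end{lemma}
\begin{proof}
On $\D^\perp$ we have $q_0[w]\ge(\nu_2-\nu)\|w\|^2$ and $q_0[w]\ge\frac12\|\nabla w\|^2-C\|w\|^2$. So $q_0$ is equivalent to the squared $H^1$ norm there, and $q=(1+O(\lambda))q_0$ by (b1). This gives \eqref{coer}.

Here $\rho=-\lambda cV\in H^{-1/2}$. Take $\zeta=e^{-\mu(r-|x|)_+}$. Splitting $V$ by a cut-off near $|x|=r/2$ and using (b2), we find $\|\zeta V\|_{H^{-1/2}}\le C(1+r)^{-1/2}$. By \eqref{wt},
\[
\|\phi\|_{H^1(|x|>r)}\le C|\lambda|(1+r)^{-1/2},\qquad r\ge0 .
\]
In particular, $\varepsilon=O(\lambda^2)$.

It remains to study $Y=\rho\gamma\phi$. Let $\vartheta_j$, $j\ge0$, be a dyadic partition of unity, with $\vartheta_j$ supported in $I_j=(-2^{j+1},2^{j+1})$ and, for $j\ge1$, in $|x|>2^{j-1}$. By (b1), (b2), the last estimate and \eqref{cell},
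\begin{align*}
|\la\vartheta_jY,h\ra|&\le C|\lambda|2^{-j/2}\|\vartheta_jh\phi\|_{H^1}\\
&\le C\lambda^22^{-j}\big(|h(0)|+2^{j/2}\|h'\|_{L^2(I_j)}\big).
\end{align*}
Hence $\vartheta_jY=\bar Y_j\delta_0+W_j'$, where $|\bar Y_j|\le C\lambda^22^{-j}$, $\|W_j\|\le C\lambda^22^{-j/2}$, and $W_j$ vanishes outside $I_j$. Summing over $j$ we get $\|Y\|_\B\le C\lambda^2$. Finally,
\[
\bar Y=\la\rho,\gamma\phi\ra=\sup_{w\in\D^\perp}\big(2\la\rho,\gamma w\ra-q[w]\big)=\big(1+O(\lambda)\big)\lambda^2c^2N[V].\qedhere
\]
\end{proof}

\subsection{Existence of the ground state}

\begin{thm}\label{exist}
For a distribution $V\ne0$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] For some $\lambda>0$, both forms $q_0[\psi]\pm\lambda\la V,(\gamma\psi)^2\ra$ on $C_0^\infty(\Omega)$ are bounded from below and have a finite negative index.
\item[\rm(ii)] For all real $\lambda$ of small modulus, $\alpha_0+\lambda V$ is of type {\rm(I)}, and the spectrum of $H_\alpha$ below $\nu$ is empty or consists of one simple eigenvalue.
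\item[\rm(iii)] Conditions {\rm(b1)} and {\rm(b2)} hold.
\end{itemize}
In that case, for small $\lambda>0$ the eigenvalue exists if and only if $\bar V\le0$.
\end{thm}
\begin{proof}
Assume (iii). By Theorem~\ref{comp} and Lemma~\ref{struct}, $E_j-\nu$ lies between $e_j(t_\pm U)$ with $t_\pm=1+O(\lambda^2)$. Lemma~\ref{oned} applies to $t_\pm U$ with $b=O(\lambda)$, so $E_2=\nu$, which is (ii). For both potentials, the quantity that decides existence in that lemma equals
\[
-\lambda c^2\bar V+\lambda^2\big(c^2N[V]+c^4\|W_V\|^2\big)+O(|\lambda|^3).
\]
If $\bar V=0$, then $W_V\ne0$. This proves the last assertion.

Clearly (ii) implies (i). Assume (i). The two lower bounds give $|\la V,(\gamma\psi)^2\ra|\le C\|\psi\|^2_{H^1}$, which is (b1). Thus both forms extend to $H^1_0(\Omega)$ with unchanged index. There is $r_0\ge1$ such that both are nonnegative on functions with compact support in $|x|>r_0$; otherwise one of them would be negative on infinitely many functions with disjoint supports. For such functions polarization gives
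\[
\lambda\,|\la V,\gamma\psi_1\,\gamma\psi_2\ra|\le q_0[\psi_1]^{1/2}q_0[\psi_2]^{1/2}.
\]

Let $r>2r_0$ and let $u$ be supported in $r<|x|<R$. Let $g$ be the piecewise linear function equal to one for $r\le|x|\le R$ and to zero for $|x|\le r/2$ and $|x|\ge2R$. Take $\psi_1=g\chi_1$, so that $q_0[\psi_1]=\|g'\|^2\le6/r$. For $\psi_2$ take first $u\chi_1/c$, and then $g\psi$, where $\gamma\psi=u$ and $\|\psi\|_{H^1}\le C\|u\|_{H^{1/2}}$. The two choices give the two bounds in (b2). For $1\le r\le2r_0$ split $u$ by a fixed cut-off, and estimate the inner part by (b1) and the Poincar\'e inequality, using $u(\pm1)=0$.
\end{proof}

\subsection{Weak-coupling expansion}

\begin{thm}\label{expan}
Let $V\ne0$ satisfy {\rm(b1)} and {\rm(b2)}, and let $\bar V\le0$. As $\lambda\to0+$,
\begin{multline}\label{exp}
\sqrt{\nu-E_1}=-\frac{\lambda c^2}{2}\,\bar V+\frac{\lambda^2c^2}{2}\,N[V]\\
+\frac{\lambda^2c^4}{2}\Big(\|W_V\|^2+\bar V\int W_V(x)\sgn(x)\,e^{-\lambda c^2|\bar V||x|}dx\Big)+O(\lambda^3\ln^2\lambda).
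\end{multline}
\end{thm}
\begin{proof}
It suffices to prove the formula for $\kappa=\sqrt{-e_1(tU)}$ with $t=1+O(\lambda^2)$. Put $\beta=-\lambda c^2\bar V\ge0$. Lemmas~\ref{oned} and~\ref{struct} give $\kappa=O(\lambda)$ and
\[
2\kappa=\beta+\lambda^2\big(c^2N[V]+c^4\|W_V\|^2\big)+S_{tU}(2\kappa)+O\big(\lambda^3L(\lambda)^2\big).
\]
By \eqref{logs}, $2\kappa=\beta+O(\lambda^2L(\lambda))$. Integrating the bound on $S'_{tU}$ between $\beta$ and $2\kappa$, we may replace $S_{tU}(2\kappa)$ by $S_{tU}(\beta)$ within the stated error. Finally, $S_{tU}(\beta)=-\lambda c^2S_V(\beta)+O(\lambda^3L(\lambda))$.
\end{proof}

\begin{rems}
(i) Let $|V|$ satisfy (b1) and $\int_{|x|>r}|V|=O(1/r)$. Then (b2) follows by integration by parts and by the Schwarz inequality. Since $H^{1/2}\subset L^k$ for $2\le k<\infty$, this covers \eqref{old}. It also covers $V=-(1+x^2)^{-1}$. The non-integrable function $\sin x/(1+|x|)$ satisfies (b1) and (b2) as well. If $V\le0$, the form with $-\lambda$ is nonnegative, so the conditions are necessary already for positive coupling.

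(ii) Under \eqref{old}, the bracket in \eqref{exp} tends to $-\frac12\iint V(x)|x-x'|V(x')$. We thus recover the two terms of \cite[Thm.~4.8]{EK}. The remainder $O(\lambda^3)$ stated there needs more decay than \eqref{old}. For $V=-(1+|x|)^{-2-\sigma}$ with $0<\sigma<1$, the exponential in \eqref{exp} contributes a term of exact order $\lambda^{2+\sigma}$.
\end{rems}

\section{Lowered barriers of arbitrary size}

From now on $m=2$ and $\alpha$ is measurable with
\[
0\le\alpha(x)\le\alpha_0\le\infty .
\]
Constants depend only on positive upper and lower bounds for $d_1,d_2$. In particular, they are independent of $\alpha$, of $\alpha_0$ and of the difference $d_1-d_2$.

\subsection{The basic lemmas}

\begin{lemma}\label{two}
Inequality \eqref{coer} holds with $\theta\ge C^{-1}$. Moreover, $c+J\le C$, $s_1\ge C^{-1}$ and $0\le\rho\le J$.
\end{lemma}
\begin{proof}
Measure energies in units of $\pi^2/(d_1+d_2)^2$ and put $t=d_1/(d_1+d_2)\ge\frac12$. Comparison with $\alpha_0=\infty$ gives $\nu_1\le t^{-2}\le4$ and $\nu_2\le\min\{(1-t)^{-2},4t^{-2}\}$. Hence
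\[
2\nu_1+\nu_2\le\tfrac{27}{2}.
\]
For $t\ge\frac23$ use the second entry of the minimum; for $t\le\frac23$ use the first entry and convexity.

Let $z\in H^1_0(\mathcal O)$ be normalized and orthogonal to $\chi_1,\chi_2$. By Ky Fan's principle, $\|\chi_1'\|^2+\|\chi_2'\|^2+\|z'\|^2\ge1+4+9$. Since $\|\chi_n'\|^2\le\nu_n$, we get $\|z'\|^2\ge\nu+\frac12\ge\frac98\nu$. Thus
\begin{equation}\label{ninth}
\|z'\|^2-\nu\|z\|^2\ge\tfrac19\|z'\|^2,
\end{equation}
and \eqref{coer} follows because $\alpha\ge0$.

The functions $\chi_1,\chi_2$ are uniformly bounded in $C^2$ on either side of the barrier, so $c+J\le C$. Next, $s_1=(\chi_1(0)+J_1)/(c+J)$. If the numerator tended to zero along a sequence of parameters, a limit of the $\chi_1$ would be a nonzero, nonnegative $C^1$ solution of $-\chi''=\nu\chi$ with an interior zero. This is impossible. The bounds on $\rho$ follow from its definition.
\end{proof}

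Let $Z$ be the space of $z\in H^1_0(\mathcal O)$ orthogonal to $\chi_1,\chi_2$. Define
\[
A(p)=\min\big\{\|z'\|^2+(p^2-\nu)\|z\|^2:\ z\in Z,\ z(0)=1\big\}
\]
and $A[v]=\int A(p)|\hat v(p)|^2dp$. By Fourier transformation, the minimum of $q[w]$ over $w\in\D^\perp$ with $\gamma w=v$ is $A[v]+\int\alpha v^2$. For $\varrho\in L^2(\R)$ the trace $G\varrho:=\gamma\phi_\varrho$ is therefore the unique maximizer of
\begin{equation}\label{G}
2(\varrho,v)-A[v]-\int\alpha v^2,\qquad v\in H^{1/2}(\R),
\end{equation}
and the maximum is $(\varrho,G\varrho)$. The operator $G$ is symmetric, and $\|G\|\le C$ by \eqref{coer}.

\begin{lemma}\label{symbol}
We have $|A(p)-2|p||\le C$, and $G$ preserves positivity.
\end{lemma}
\begin{proof}
By \eqref{ninth}, $A\ge0$. Dropping the orthogonality constraint gives $A(p)\ge2\sqrt{p^2-\nu}$ for $p^2>\nu$. This proves the lower bound.

As $A$ increases with $|p|$, it suffices to prove the upper bound for large $p$. Let $z=\sinh(p(d_j-|y|))/\sinh(pd_j)$ on the side of width $d_j$. Then $\|z'\|^2+p^2\|z\|^2\le2p+C$ and $(\chi_n,z)=O(1/p)$ for $n=1,2$. Projecting $z$ onto $Z$ raises $\|z'\|^2+p^2\|z\|^2$ by at most $C$ and changes $z(0)$ by $O(1/p)$. Hence $A(p)\le2p+C$.

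Let $z_0$ be the minimizer for $p=0$. The form $\|z'\|^2-\nu\|z\|^2$ on $\{z\in Z:z(0)=0\}$ has eigenvalues $k_n^2>0$, and its eigenfunctions $\xi_n$ form an orthonormal basis of the $L^2$ closure of $Z$. They are orthogonal to $z_0$ with respect to the form. Minimizing over $z=z_0+\sum x_n\xi_n$ we find
\[
A(p)=A(0)+\sum_n(z_0,\xi_n)^2\,k_n^2\,\frac{p^2}{p^2+k_n^2}.
\]
The quadratic form of the multiplier $p^2/(p^2+k^2)$ is
\[
\frac k4\iint e^{-k|x-x'|}\big(v(x)-v(x')\big)^2dx\,dx' .
\]
Hence $A[|v|]\le A[v]$. If $\varrho\ge0$, replacing $v$ by $|v|$ does not decrease \eqref{G}, so the maximizer is nonnegative.
\end{proof}

\subsection{Two-sided estimates}

\begin{thm}\label{whole}
Let $0\le\alpha\le\alpha_0\le\infty$. Then $U$ is a nonnegative, locally integrable function which vanishes where $\alpha=\alpha_0$, and for all $j$
\[
e_j(U)\le E_j-\nu\le e_j\Big(\frac{U}{1+C\sqrt{\nu-E_1}}\Big).
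\]
\end{thm}
\begin{proof}
By Lemma~\ref{symbol}, $\gamma\phi=\sum_lG(\eta_l\rho)\ge0$, so $U\ge0$. On the set where $\alpha=\alpha_0$ we have $\rho=0$ if $\alpha_0<\infty$, and $c+\gamma\phi=0$ if $\alpha_0=\infty$.

Let $\psi$ have compact support. Minimizing over $w$ in \eqref{split} gives
\[
q[\psi]\ge h_0[\f]-c\int\rho F^2-(\rho F,G\rho F).
\]
Since $G$ is symmetric and preserves positivity, the Schur test yields
\[
(\rho F,G\rho F)\le\int\rho F^2\gamma\phi .
\]
(For a step function $F$ with values $a_i$ this is the inequality $2a_ia_k\le a_i^2+a_k^2$; the general case follows by approximation.) Hence $q[\psi]\ge h_0[\f]-\int UF^2$, and the lower bound follows as in Theorem~\ref{comp}.

For the upper bound we must show that $\varepsilon\le C\sqrt{\nu-E_1}$. Put $M=\sup_k\int_k^{k+1}U$. Lemmas~\ref{corr} and~\ref{two} give $\varepsilon\le C$ and $M\le C$. Since $\rho\gamma\phi\le U$, inequality \eqref{wt} with $\zeta=e^{-\mu|x-k|}$ gives $\varepsilon\le CM$.

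Let $I=[k,k+1]$ and $\sigma=\frac12s_1^2(1+2\varepsilon)^{-1}\int_IU$. If $\sigma>0$, insert $\f=(e^{-\sigma\operatorname{dist}(x,I)},0)$ in the upper bound of Theorem~\ref{comp}. We get $\nu-E_1\ge\sigma^2/(1+\sigma)$. As $\sigma\le C$ and $s_1\ge C^{-1}$, it follows that $M\le C\sqrt{\nu-E_1}$.
\end{proof}

\subsection{Bounds on the sum and number of eigenvalues}

For $0\le U\in L^1(\R)$, the negative eigenvalues $-\kappa_j^2$ of $-d^2/dx^2-U$ satisfy $\frac14\int U\le\sum\kappa_j\le\frac12\int U$. The lower bound is from \cite{GGM,Sch} and the upper one from \cite{HLT}. Their number is at most $1+\int|x|U$ \cite{Kl}.

\begin{corol}\label{LT}
If $0\le\alpha\le\alpha_0\le\infty$, then
\[
\frac{s_1^2}{4\,(1+C\sqrt{\nu-E_1})}\int U\le\sum_j\sqrt{\nu-E_j}\le\frac12\int U ,
\]
and at most $1+\int|x|U$ of the $E_j$ lie below $\nu$.
\end{corol}
\begin{proof}
Dropping the term $\nu_2-\nu\ge0$ and rotating $\s$ into $(1,0)$ bounds the two-channel operator from below by $(-d^2/dx^2-U)\oplus(-d^2/dx^2)$. Restricting it to $f_2=0$ gives $-d^2/dx^2-s_1^2U$. Now apply Theorem~\ref{whole}, truncating $U$ if it is not integrable.
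\end{proof}

If $\alpha=\alpha_0$ outside a set $\Sigma$, then $\int U\le C|\Sigma|$. This is the order of the bound in \cite{ELW}, which is correct for long windows. For $d_1=d_2$, the next section shows that the upper bound $\frac12\int U$ is asymptotically attained by narrow windows, including those in a Dirichlet wall.

\section{Narrow-window coupling}

Let $0<\alpha_0\le\infty$, and suppose in addition that $\alpha=\alpha_0$ outside an interval $I$ of length $\ell\le1$.

\subsection{The planar problem}

Put $\omega=1-\alpha/\alpha_0$ if $\alpha_0<\infty$, and $\omega=1_I$ otherwise. Define
\begin{equation}\label{P}
\begin{gathered}
P=\frac1{\alpha_0}\int\omega+\tau,\qquad \tau=\sup_{v\in H^{1/2}}\big(2(\omega,v)-Q[v]\big),\\
Q[v]=2\int|p||\hat v|^2dp+\int\alpha v^2 .
\end{gathered}
\end{equation}
The first term of $Q$ is the Dirichlet integral of the harmonic extension of $v$ to the plane. Thus $P$ describes the window alone and does not depend on $d_1,d_2$.

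\begin{lemma}\label{planar}
We have $\int U=J^2P\,(1+O(\ell))$ and $J^2P\le C\ell$.
\end{lemma}
\begin{proof}
For finite $\alpha_0$ we have $\rho=J\omega$ and $c=J/\alpha_0$. For $\alpha_0=\infty$ the admissible traces vanish outside $I$. In both cases
\[
\int U=J^2\Big(\frac1{\alpha_0}\int\omega+(\omega,G\omega)\Big).
\]

Let $I'$ be an interval of length $\ell$ adjacent to $I$. Average $v(x)^2\le2(v(x)-v(x'))^2+2v(x')^2$ over $x'\in I'$ and integrate over $x\in I$. Since
\[
\iint\frac{(v(x)-v(x'))^2}{|x-x'|^2}\,dx\,dx'=2\pi\int|p||\hat v|^2dp
\]
and $\int_{\R\setminus I}v^2\le Q[v]/\alpha_0$, we obtain
\begin{equation}\label{poinc}
\|v\|^2\le C(\ell+1/\alpha_0)\,Q[v].
\end{equation}
So the supremum in \eqref{P} is attained at some $v_0$. We have $v_0\ge0$ because $Q[|v|]\le Q[v]$, and $\tau=Q[v_0]=(\omega,v_0)\le\ell^{1/2}\|v_0\|$. With \eqref{poinc} this gives $P\le C\ell(\ell+1/\alpha_0)$. As $J^2/\alpha_0=Jc\le C$, the second claim follows.

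Next we show that
\begin{equation}\label{vsmall}
\|v_0\|^2\le C\ell P .
\end{equation}
If $\alpha_0\ell\ge1$, this is \eqref{poinc}. If $\alpha_0\ell<1$, write the Euler equation as $(2|p|+\alpha_0)\hat v_0=\hat g$ with $g=\omega(1+\alpha_0v_0)$. Here $g\ge0$ and $\int g=\alpha_0P$, so
\[
\|v_0\|^2\le\frac{(\alpha_0P)^2}{2\pi}\int\frac{dp}{(2|p|+\alpha_0)^2}=\frac{\alpha_0P^2}{2\pi}\le C\ell P .
\]

By Lemma~\ref{symbol}, the Fourier multiplier $B$ with symbol $A(p)-2|p|$ has norm at most $C$. The Euler equations give $G\omega=v_0-GBv_0$. Hence $\|G\omega\|\le C\|v_0\|$ and
\[
|(\omega,G\omega)-\tau|=|(G\omega,Bv_0)|\le C\|v_0\|^2\le C\ell P .\qedhere
\]
\end{proof}

\subsection{The uniform asymptotics}

\begin{thm}\label{window}
There is $\ell_0\ge C^{-1}$ with the following property. Let $\ell\le\ell_0$. If $P=0$, there is no spectrum below $\nu$. If $P>0$, the spectrum below $\nu$ is one simple eigenvalue, and
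\[
\sqrt{\nu-E_1}=\kappa_*\big(1+O(\ell)\big),
\]
where $\kappa_*$ is the positive root of
\begin{equation}\label{root}
\frac{J_1^2}{\kappa}+\frac{J_2^2}{\sqrt{\kappa^2+\nu_2-\nu_1}}=\frac2P .
\end{equation}
The error is uniform in $\alpha_0\in(0,\infty]$, in the profile $0\le\alpha\le\alpha_0$, and in $d_1,d_2$ ranging over a compact subset of $(0,\infty)$.
\end{thm}
\begin{proof}
If $P=0$, then $U=0$ and Theorem~\ref{whole} applies. Let $P>0$ and $0<t\le1$. By the Birman--Schwinger principle, the number of $e_j(tU)$ below $-\kappa^2$ is the number of eigenvalues exceeding one of the nonnegative operator with kernel $t\,U(x)^{1/2}g_\kappa(x-x')U(x')^{1/2}$, where
\[
g_\kappa(x)=\sum_{n=1}^2\frac{s_n^2\,e^{-\kappa_n|x|}}{2\kappa_n},\qquad\kappa_n=\sqrt{\kappa^2+\nu_n-\nu}.
\]
Its trace is $tg_\kappa(0)\int U$. Since $g_\kappa(x)\ge g_\kappa(0)-|x|/2$, testing with $U^{1/2}$ shows that its largest eigenvalue is at least $t(g_\kappa(0)-\ell/2)\int U$. All the others are therefore at most $\frac\ell2\int U\le C\ell^2$, which is less than one for small $\ell$. Hence $e_2(tU)=0$ and $e_1(tU)=-\kappa^2<0$, where
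\[
1\le t\,g_\kappa(0)\int U\le1+C\ell^2 .
\]

By Theorem~\ref{whole}, $E_2=\nu$. By Corollary~\ref{LT} and Lemma~\ref{planar}, $\sqrt{\nu-E_1}\le C\ell$. As $e_1(tU)$ is continuous in $t$, Theorem~\ref{whole} also gives $E_1-\nu=e_1(tU)$ for some $t=1+O(\ell)$. So $\kappa=\sqrt{\nu-E_1}$ satisfies $g_\kappa(0)J^2P=1+O(\ell)$, which is \eqref{root} up to the factor $1+O(\ell)$. Finally, $\kappa_2\ge\kappa$ implies
\[
-\frac{d\ln g_\kappa(0)}{d\ln\kappa}\ge s_1^2\ge C^{-1},
\]
and therefore $\kappa/\kappa_*=1+O(\ell)$.
\end{proof}

Now fix the widths. If $d_1=d_2$, then $J_2=0$. If $d_1>d_2$, the gap $\nu_2-\nu_1$ is positive and continuous on $0\le\alpha_0\le\infty$, so the second term of \eqref{root}, multiplied by $P$, is $O(\ell)$. In both cases
\begin{equation}\label{fixed}
\sqrt{\nu-E_1}=\tfrac12J_1^2P\,\big(1+O(\ell)\big)
\end{equation}
uniformly in $\alpha_0$ and $\alpha$.

\subsection{An ``open window'' example}

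Let $\alpha=0$ on $(-a,a)$ and $\alpha=\alpha_0$ elsewhere. By scaling, $P=2a/\alpha_0+a^2T(\alpha_0a)$, where
\[
T(t)=\sup_{v\in H^{1/2}}\Big(2\int_{-1}^1v-2\int|p||\hat v|^2dp-t\int_{|x|>1}v^2\Big).
\]
Thus \eqref{fixed} becomes \eqref{cross}.

For $t=\infty$ the maximizer is $\frac12(1-x^2)_+^{1/2}$. By monotone convergence of forms, $T(t)$ decreases to $T(\infty)=\pi/4$ as $t\to\infty$. For small $t$, splitting $\hat v$ at $|p|=1$ gives
\[
\int_{-1}^1v^2\le C\ln(1/t)\int(2|p|+t)|\hat v|^2dp ,
\]
so $T(t)=O(\ln(1/t))$ as $t\to0$. The behavior for $a\to0$ is therefore decided by the product $\alpha_0a$:
\[
\sqrt{\nu-E_1}\sim
\begin{cases}
\alpha_0\,\chi_1(0)^2\,a, & \alpha_0a\to0,\\[1mm]
\pi^3a^2/(4d_1^3), & \alpha_0a\to\infty,\ d_1>d_2,\\[1mm]
\pi^3a^2/(2d_1^3), & \alpha_0a\to\infty,\ d_1=d_2 .
\end{cases}
\]
We have used that $J_1^2$ tends to $2\pi^2/d_1^3$ and $4\pi^2/d_1^3$, respectively, as $\alpha_0\to\infty$. The first line is the leading term of \cite[Thm.~5.6]{EK}. For $\alpha_0=\infty$ the other two are the formulae of \cite{Po}. Formula \eqref{cross} covers the whole region between them, which settles the comparison asked for in \cite[Rem.~5.7(iii)]{EK}.

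\begin{rems}
(i) For $\alpha_0=\infty$ and $d_2\le d_1<2d_2$, equation \eqref{root} reads
\[
\frac{1}{d_1^3\,\kappa}+\frac{1}{d_2^3\sqrt{\kappa^2+\pi^2(d_2^{-2}-d_1^{-2})}}=\frac{4}{\pi^3a^2}.
\]
The jump of Popov's coefficient at $d_1=d_2$ is thus a continuous transition on the scale $d_1-d_2\sim a^4$.

(ii) Sections~4 and~5 use the inequality $0\le\alpha\le\alpha_0$. For other barriers Theorem~\ref{comp} is available whenever \eqref{coer} holds, but we have not derived a narrow-window formula uniform in $\alpha_0$. Nor do we claim that the power of $\nu-E_1$ in Theorem~\ref{whole} is optimal.
\end{rems}

\end{document}
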